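\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,booktabs,xspace}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}\xspace}
\newcommand{\NP}{\textup{NP}\xspace}
\newcommand{\Train}{\textnormal{\textsc{Train}}}
\newcommand{\etrsmall}{\textnormal{ETR-SMALL}\xspace}
\newcommand{\etrinv}{\textnormal{ETR-INV}\xspace}
\newcommand{\sqrtsum}{\textnormal{\textsc{SqrtSum}}\xspace}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}

\title{Training Deep Neural Networks with\\ One Input and One Output is $\exists\mathbb{R}$-complete}
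\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Training a neural network is known to be \ER-complete for specially designed architectures, and for fully connected ReLU networks with two inputs and two outputs. We show that one input and one output suffice as soon as there is a second hidden layer. For every fixed $L\ge 2$, it is \ER-complete to decide whether a fully connected ReLU network with $L$ hidden layers of a given common width can fit a given set of integers with labels $0$ and $1$. None of these parameters can be lowered: with one label the problem is trivial, and with one hidden layer it lies in \NP.

We also treat networks with one input and one hidden layer. Training them is \ER-complete if the number of outputs is part of the instance. With two outputs, it is already at least as hard as comparing a sum of square roots with an integer.
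\end{abstract}

\section{Introduction}

Among the simplest tasks for a neural network is to fit points in the plane by the graph of a function $\R\to\R$. In this paper, we show that for ordinary multilayer ReLU networks this task is as hard as solving arbitrary systems of polynomial equations over the reals. That is, it is complete for the class \ER.

Abrahamsen, Kleist, and Miltzow~\cite{AKM} proved that training is \ER-complete by encoding a system of equations in the edges of a sparse network. Bertschinger, Hertrich, Jungeblut, Miltzow, and Weber~\cite{BHJMW} obtained the same conclusion for fully connected ReLU networks with one hidden layer, two inputs, and two outputs. Their reduction needs both of these dimensions. The two inputs provide a plane in which variables can cross and meet, and the two outputs provide a nonlinear constraint. They left open what happens for deeper networks and for a one-dimensional input.

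Hardness for deeper networks does not follow from hardness for shallow ones. A second hidden layer of the same width can roughly square the number of linear pieces, and so data that are hard to fit with one layer may be easy to fit with two. Our reduction uses the additional pieces. The breakpoints of the first layer carry the variables. Every neuron of the second layer switches between any two of these breakpoints, which lets us relate variables that are far apart on the line.

\paragraph{Limitations.}
\begin{itemize}
\item Our results concern exact fitting with real weights. We prove nothing about training up to an additive error.
\item The data in our main reduction have polynomially many bits, but not polynomial magnitude.
\item One family of fully connected ReLU architectures with fixed dimensions is still not known to be either in \NP or \ER-complete: one input, one hidden layer, and a fixed number $k\ge2$ of outputs. For this family we prove only the weaker lower bound of Theorem~\ref{thm:shallow}(b).
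\end{itemize}

\subsection{Definition of the training problem}

We write $[x]_+=\max\{0,x\}$ for the ReLU function. A \emph{fully connected network} with $d$ inputs, $k$ outputs, and $L$ hidden layers of \emph{width} $m$ computes a function
\[
f=A_L\circ[\,\cdot\,]_+\circ A_{L-1}\circ\dots\circ[\,\cdot\,]_+\circ A_0 .
\]
Here $A_0\colon\R^d\to\R^m$, $A_1,\dots,A_{L-1}\colon\R^m\to\R^m$, and $A_L\colon\R^m\to\R^k$ are affine maps, whose coefficients are the weights and biases. The ReLU is applied to each coordinate.

\begin{definition}
An instance of $\Train(d,k,L)$ consists of a width $m$, given in unary, and a finite set $D\subset\Q^d\times\Q^k$ of data points. The question is whether some fully connected network with $d$ inputs, $k$ outputs, and $L$ hidden layers of width $m$ \emph{fits} $D$, meaning that $f(x)=y$ for all $(x;y)\in D$. We call $y$ the \emph{label} of $x$.
\end{definition}

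In the terminology of~\cite{AKM}, this is training with threshold $0$ and an arbitrary honest cost function, that is, one which vanishes exactly on correct outputs.

\subsection{The Results}

\begin{theorem}\label{thm:main}
For all fixed $d\ge1$, $k\ge1$, and $L\ge2$, the problem $\Train(d,k,L)$ is \ER-complete. In particular, training is \ER-complete even if
\begin{itemize}
\item there is one input neuron and one output neuron,
\item the network is fully connected and has two hidden ReLU layers of equal width,
\item each data point is in $\mathbb Z\times\{0,1\}$, and
\item the threshold is $0$.
\end{itemize}
\end{theorem}

Since $\Train(d,1,1)$ is in \NP~\cite{ABMM,BHJMW}, we obtain a dichotomy for networks with one output. Unless $\NP=\ER$, training them is in \NP precisely when there is a single hidden layer.

For the second result, recall the problem \sqrtsum: given positive integers $q_1,\dots,q_N$ and $T$ in binary, decide whether $\sum_g\sqrt{q_g}\le T$. Whether it belongs to \NP has been open since the work of Garey, Graham, and Johnson~\cite{GGJ}; see~\cite{Mei} for recent upper bounds.

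\begin{theorem}\label{thm:shallow}
\begin{itemize}
\item[(a)] If $k$ is part of the instance, then $\Train(1,k,1)$ is \ER-complete.
\item[(b)] For every fixed $k\ge2$, \sqrtsum reduces to $\Train(1,k,1)$ in polynomial time.
\end{itemize}
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{lllll}
\toprule
hidden layers & inputs & outputs & complexity & reference\\
\midrule
$1$ & any & $1$ & in \NP & \cite{ABMM}\\
$1$ & $\ge2$ & $\ge2$ & \ER-complete & \cite{BHJMW}\\
$1$ & $1$ & fixed, $\ge2$ & \sqrtsum-hard & Theorem~\ref{thm:shallow}(b)\\
$1$ & $1$ & unbounded & \ER-complete & Theorem~\ref{thm:shallow}(a)\\
$\ge2$ & any & any & \ER-complete & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\caption{Training fully connected ReLU networks. As in~\cite{AKM}, our output neurons have biases, whereas those of~\cite{BHJMW} do not. Theorem~\ref{thm:main} holds under both conventions. Theorem~\ref{thm:shallow} is proved with output biases.}
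\end{table}

\subsection{Organization}

The rest of this section collects background and earlier work. Section~\ref{sec:membership} deals with membership in \ER. Theorem~\ref{thm:main} is proved in Section~\ref{sec:reduction} and Theorem~\ref{thm:shallow} in Section~\ref{sec:shallow}. We close with open problems in Section~\ref{sec:conclusion}.

\subsection{The Existential Theory of the Reals}

The problem ETR asks whether a Boolean combination of polynomial equations and inequalities with integer coefficients has a real solution. The class \ER consists of the problems with a polynomial-time many-one reduction to ETR. It contains \NP and is contained in PSPACE~\cite{Canny}, and a recent preprint places it in the counting hierarchy~\cite{Mei}. It is commonly expected to be larger than \NP. Our hardness proofs rely on the following two results and are otherwise self-contained.

\begin{theoremA}[{\etrsmall, \cite[Sections 2--5]{AM}}]\label{thm:small}
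Fix a rational $\gamma\in(0,1)$. It is \ER-hard to decide whether a system of constraints of the forms
\[
x+y=z,\qquad x\cdot y=z,\qquad x\ge0,\qquad x=\gamma
\]
has a real solution, even under the promise that in every solution all variables lie in $[-\gamma,\gamma]$.
\end{theoremA}

\begin{theoremA}[\etrinv, \cite{AAM}]\label{thm:inv}
It is \ER-hard to decide whether a system of constraints of the forms $x=1$, $x+y=z$, and $x\cdot y=1$ has a solution with all variables in $[1/2,2]$.
\end{theoremA}

\subsection{Previous Hardness Results}

\NP-hardness of training is classical; see for instance Blum and Rivest~\cite{BR}. For ReLU networks with one hidden layer and one output, the algorithm of Arora et al.~\cite{ABMM} yields membership in \NP, and Froese and Hertrich~\cite{FH} showed \NP-hardness with two inputs. The \ER-hard instances of~\cite{AKM} have linear activation functions, three outputs, and an unbounded number of inputs. The result closest to ours is that of Bertschinger et al.~\cite{BHJMW}, whose instances have two inputs, two outputs, and $13$ different labels.

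Recent work on deeper networks addresses other questions. Doron-Arad and Mossel~\cite{DM} study training with parameters of bounded bit length. Lee~\cite{Lee} shows that it is \NP-hard to minimize the size of a network with two hidden layers that approximates a target, where the target is itself given as a network. Myrisiotis~\cite{Myr} gives polynomial-time algorithms for every fixed architecture with one ReLU output.

We use several ideas from earlier work. From~\cite{BHJMW} we take the strategy of choosing data that use up all available breakpoints, and the idea of storing a number in the slope of a piece that pivots around a data point. The gadget in Section~\ref{sec:shallow} is a variant of their inversion gadget. The bound $(m+1)^2$ on the number of pieces is known to be tight~\cite{Chen,STR}, and reversing a single neuron of the first layer, as in Lemma~\ref{lem:first}, is a device from these tightness constructions. Folding the input with a sawtooth function is standard~\cite{MPCB,Tel}.

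\section{Membership}\label{sec:membership}

Membership in \ER is a special case of the argument in~\cite{AKM}, and it is also easy to see directly. We introduce a variable for each weight and bias, and one for the value of each neuron on each data point. The relation $v=[u]_+$ is equivalent to $v\ge0\wedge v\ge u\wedge v(v-u)=0$. This gives an ETR formula of polynomial size, also when $k$ is part of the instance.

\section{Reduction}\label{sec:reduction}

We first prove Theorem~\ref{thm:main} for $d=k=1$ and $L=2$. We rewrite an \etrsmall instance as a system of product equations. We then encode these equations in a \emph{track system}, which describes a family of piecewise linear functions with common breakpoints. Next, we merge all tracks into a single set of data points and show that a network fitting these points has to follow the tracks. Further layers, inputs, and outputs are added at the end.

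All piecewise linear functions below are continuous. A \emph{piece} of such a function is a maximal interval on which it is affine, and a \emph{breakpoint} is a common endpoint of two pieces.

\subsection{Reduction to Product Equations}

A \emph{product equation} has the form
\[
\frac{(1+\lambda x)(1+\lambda' y)}{1+\lambda'' z}=C,
\]
where $x,y,z$ are variables, not necessarily distinct, and $\lambda,\lambda',\lambda''\in(0,1]$ and $C\ge1$ are rational.

\begin{lemma}\label{lem:product}
Given an \etrsmall instance $\Phi$ with $\gamma=2^{-28}$, one can compute in polynomial time a system $\Psi$ of product equations with the following properties. If $\Phi$ has a solution, then $\Psi$ has one with all variables in $[-\frac1{2000},\frac1{2000}]$. If $\Psi$ has a solution with all variables in $(-1,1)$, then $\Phi$ has a solution.
\end{lemma}

\begin{proof}
In each replacement below, $u,v,w$ denote new variables. First replace every constraint $x\ge0$ by $w\cdot w=x$. All solutions now have coordinates of absolute value at most $2^{-14}<10^{-4}$. Replace $x=\gamma$ by $(1+x)(1+x)/(1+x)=1+\gamma$. Replace $x\cdot y=z$ by
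\[
x+y=u,\qquad u+z=v,\qquad \frac{(1+x)(1+y)}{1+v}=1 .
\]
Finally, replace every addition $x+y=z$ by
\[
\frac{(1+x)(1+w)}{1+y}=1,\qquad \frac{(1+x)(1+w/2)}{1+z/2}=1 .
\]
The first equation says $w=(y-x)/(1+x)$. The numerator of the second then equals $1+(x+y)/2$, so the second equation says $z=x+y$. In a solution coming from $\Phi$, every summand of an addition has absolute value at most $2\cdot10^{-4}$. Hence all variables have absolute value below $5\cdot10^{-4}$.
\end{proof}

\subsection{Reducing Product Equations to a Track System}

Let $\Psi$ consist of $E\ge1$ equations. We set
\[
B=3E,\qquad n=4B,\qquad m=n+4,\qquad \eps=\frac1{100},\qquad \eta=\frac1{100m}.
\]
The number $m\ge16$ will be the width of the network.

\paragraph{High-level Architecture.}
For $0\le i\le m$, define $\pi_i\colon[0,1]\to\R$ by
\[
\pi_i(p)=\begin{cases} i+p & \text{if $i<m$ is even},\\ i+1-p&\text{if $i$ is odd},\\ m+p/2&\text{if } i=m.\end{cases}
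\]
We call the image of $\pi_i$ \emph{lap $i$}, and $p$ the \emph{offset} of the point $\pi_i(p)$. Laps $i-1$ and $i$ meet at the integer $i$, which has offset $0$ in both laps if $i$ is even and offset $1$ in both if $i$ is odd.

There is a \emph{track} for each $j\in\{0,2,3,\dots,m\}$; the index $1$ is reserved for the zero function. Track $j$ has a \emph{height} $h_j$, which is $1$ for even $j$ and $0$ for odd $j$. In every lap $i$ it has a \emph{pin} $z_{i,j}=\pi_i(p_{i,j})$. Unless a gadget says otherwise, $p_{i,j}$ equals the \emph{default offset} $p_j$, where
\[
p_0=\eps,\qquad p_2=0.4,\qquad p_3=0.44,\qquad p_j=\tfrac12-2\eta(m-j)\quad(4\le j\le m).
\]
The unknowns are the \emph{shifts} $s_i$ of the \emph{knots} $t_i=i+s_i$. One should think of track $j$ as a function that bends only at the knots and has the value $h_j$ at all of its pins. Its slope then evolves as follows.

\begin{observation}\label{obs:gain}
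Let $z_{i-1,j}<t_i<z_{i,j}$, and let $\ell,\ell'$ be affine functions with $\ell(z_{i-1,j})=\ell'(z_{i,j})=h_j$. Then $\ell(t_i)=\ell'(t_i)$ if and only if the slope of $\ell'$ is $-r_{i,j}$ times the slope of $\ell$, where
\[
r_{i,j}=\frac{t_i-z_{i-1,j}}{z_{i,j}-t_i}.
\]
\end{observation}

We call $r_{i,j}$ a \emph{gain}. For $i<m$ we have
\begin{equation}\label{eq:gain}
r_{i,j}=\frac{p_{i-1,j}+s_i}{p_{i,j}-s_i}\quad(i\text{ even}),\qquad
r_{i,j}=\frac{1-p_{i-1,j}+s_i}{1-p_{i,j}-s_i}\quad(i\text{ odd}).
\end{equation}
For $s=(s_1,\dots,s_n)$ and $0\le i\le n$, let $G_{i,j}(s)=r_{1,j}\cdots r_{i,j}$. A \emph{test} is a pair $(i,j)$ with $0\le i\le n$ and $3\le j\le m$, together with a rational \emph{target} $C_{i,j}\ge1$. The vector $s$ \emph{passes} the test if
\[
G_{i,j}(s)=C_{i,j}\,G_{i,j}(0).
\]
We always include the tests $(0,j)$ with target $1$ for all $j\ge3$. Every $s$ passes them; their purpose is to fix the initial slopes later.

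\subsubsection{The Gadgets}

Throughout this subsection, we assume $s\in[-2\eps,2\eps]^n$.

\paragraph{Variable Gadget.}
The tracks $m-2$, $m-1$, and $m$ keep their default offsets. Each of them gets a test with target $1$ in every lap $i\le n$ with $i\equiv0,1\pmod 4$. We call $s$ \emph{balanced} if there are $w_1,\dots,w_B$ with
\[
(s_{4b-3},s_{4b-2},s_{4b-1},s_{4b})=(0,w_b,0,-w_b)\qquad(1\le b\le B).
\]

\begin{lemma}\label{lem:variable}
The vector $s$ passes these tests if and only if it is balanced.
\end{lemma}

\begin{proof}
Consider one of the three tracks, say $j$, and let $p=p_j$. We have $G_{i,j}(0)=1$. So the tests say that $r_{4b-3,j}=1$ and $r_{4b-2,j}r_{4b-1,j}r_{4b,j}=1$ for all $b$. The first condition means $s_{4b-3}=0$. With $(a,c,a')=(s_{4b-2},s_{4b-1},s_{4b})$, the second reads
\[
(p+a)(1-p+c)(p+a')=(p-a)(1-p-c)(p-a'),
\]
which simplifies to $(c-a-a')p^2+(a+a')p+caa'=0$. This holds for three distinct values of $p$ if and only if $a+a'=0$ and $c=0$.
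\end{proof}

The remaining gadgets change offsets only in laps of the form $4b-3$ and $4b$ with $1\le b\le B$. For balanced $s$, the denominator $p_j-w_b$ of $r_{4b-2,j}$ therefore cancels against the numerator of $r_{4b,j}$, and we get
\begin{equation}\label{eq:block}
\frac{G_{4b,j}(s)}{G_{4b,j}(0)}=\prod_{c=1}^{b}\frac{1+w_c/p_{4c-3,j}}{1+w_c/p_{4c,j}}.
\end{equation}
Thus a track is unaffected by $w_c$ unless we move its pin in lap $4c-3$ or lap $4c$.

\paragraph{Equation Gadget.}
Track $3$ evaluates all equations, one after another. Number the $B$ factors occurring in $\Psi$ so that factors $3e-2$ and $3e-1$ form the numerator of equation $e$ and factor $3e$ is its denominator. Let $\lambda_b$ be the coefficient in factor $b$, and put
\[
\alpha_b=\frac{p_3}{1+\lambda_b/25}\in[0.42,0.44].
\]
We set $p_{4b-3,3}=\alpha_b$ if factor $b$ is in a numerator, and $p_{4b,3}=\alpha_b$ otherwise. For each $e$ we add the test $(12e,3)$, whose target is the product of the right-hand sides of the first $e$ equations. Note that
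\[
\frac{1+w/\alpha_b}{1+w/p_3}=1+\lambda_b\,\chi(w),\qquad\text{where }\chi(w)=\frac{w}{11+25w}.
\]
By~\eqref{eq:block}, a balanced $s$ passes these tests if and only if all equations hold when the variable in factor $b$ is given the value $\chi(w_b)$, for every $b$.

\paragraph{Copy Gadget.}
It remains to make different occurrences of a variable agree. For each pair $b<b'$ of consecutive occurrences of the same variable, we take a separate track $j\in\{4,\dots,m-3\}$. There are fewer than $B$ such pairs, so we have enough tracks. We set $p_{4b-3,j}=p_{4b',j}=p_j-\eta$ and add the test $(n,j)$ with target $1$. By~\eqref{eq:block}, a balanced $s$ passes it if and only if $\mu(w_b)=\mu(w_{b'})$, where
\[
\mu(w)=\frac{1+w/(p_j-\eta)}{1+w/p_j}.
\]
As $\mu$ is injective, this means $w_b=w_{b'}$.

\medskip
The function $\chi$ maps $[-2\eps,2\eps]$ into $(-1,1)$, and the image of $(-\eps,\eps)$ contains $[-\frac1{2000},\frac1{2000}]$. Together with Lemmas~\ref{lem:product} and~\ref{lem:variable}, this proves the following.

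\begin{lemma}\label{lem:tracks}
If $\Phi$ has a solution, then some balanced $s\in(-\eps,\eps)^n$ passes all tests. If some $s\in[-2\eps,2\eps]^n$ passes all tests, then $\Phi$ has a solution.
\end{lemma}

We record two properties of the construction.
\begin{itemize}
\item[(P1)] In every lap, $0.4=p_{i,2}<p_{i,3}<\dots<p_{i,m}=0.5$, and consecutive offsets differ by at least $\eta$.
\item[(P2)] If $i<m$ and $|s_i|\le2\eps$, then every point of lap $i-1$ or lap $i$ with offset in $[0.39,0.5]$ has distance between $1/3$ and $2/3$ from $t_i$. In particular, $r_{i,j}\in[1/2,2]$ for $j\ge2$.
\end{itemize}

\subsubsection{The Data Points}

We give the tracks very different slopes, so that a network cannot confuse them. Let
\[
V_j=4^{(m+3)(m+1-j)}\quad(2\le j\le m),\qquad S_{i,j}=V_j\,C_{i,j}\,G_{i,j}(0)\quad\text{for each test }(i,j).
\]
Then
\begin{equation}\label{eq:scales}
2^{-m}V_j/5\ \ge\ 4\cdot2^mV_{j+1}\quad(2\le j<m)\qquad\text{and}\qquad 2^{-m}V_m/5\ >\ 1/\eta .
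\end{equation}
By (P2), it follows that $S_{i,j}>1/\eta$. In each lap $i=0,\dots,m$, the set $D$ contains the following data points.
\begin{center}
\begin{tabular}{lll}
\toprule
name & offset & label\\
\midrule
pin $0$ & $\eps$ & $1$\\
three flat points & $2\eps,\ \ 3\eps,\ \ p_2-1/V_2$ & $0$\\
pin $j$, for $2\le j\le m$ & $p_{i,j}$ & $h_j$\\
test point $j$, if $(i,j)$ is a test & $p_{i,j}-1/S_{i,j}$ & $1-h_j$\\
\bottomrule
\end{tabular}
\end{center}
By (P1), test point $j$ lies strictly between pins $j-1$ and $j$. In order of increasing offset, the labels in a lap are therefore
\[
1,\ \ 0,0,0,\ \ 1,(1),\ \ 0,(0),\ \ 1,(1),\ \ \dots,\ \ 0,(0),\ \ 1,
\]
where the entries in parentheses are the test points, if present. We call two consecutive data points with different labels a \emph{step}. Each lap has $m$ steps: step $0$ starts at pin $0$, and for $2\le j\le m$, step $j$ ends at pin $j$. There are no steps between laps.

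The set $D$ has $O(m^2)$ points and can be computed in polynomial time.

\subsection{Correctness}

We show that $\Phi$ has a solution if and only if $(m,D)$ is a yes-instance of $\Train(1,1,2)$. Given knots $t_1<\dots<t_m$, we write $J_0,\dots,J_m$ for the closed intervals into which they cut $\R$, from left to right.

\subsubsection{From a Solution to a Network}

\begin{lemma}\label{lem:first}
Let $F\colon\R\to\R$ be affine on each $J_i$, with slope $a_i$. If $a_m=a_{m-2}-a_{m-3}$, then $F$ is a constant plus a linear combination of the $m$ functions $[x-t_{m-2}]_+$ and $[t_i-x]_+$, $i\ne m-2$.
\end{lemma}

\begin{proof}
Give the function that bends at $t_i$ the coefficient $a_i-a_{i-1}$. The sum has the same changes of slope as $F$, and its slope on $J_m$ is $a_{m-2}-a_{m-3}=a_m$.
\end{proof}

Suppose that $\Phi$ has a solution. Take a balanced $s\in(-\eps,\eps)^n$ that passes all tests, and set $s_i=0$ for $n<i\le m$. All data points of lap $i$ lie in the interior of $J_i$.

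For each track $j$, let $F_j$ be affine on every $J_i$ with $F_j(z_{i,j})=h_j$ for all $i$. By Observation~\ref{obs:gain}, there is exactly one such function for each choice of the slope on $J_0$. We choose this slope to be $(-1)^jV_j$ for $j\ge3$, to be $W$ for $j=2$, and to be $-W$ for $j=0$, where $W$ is sufficiently large. We also set $F_1=0$, and define
\[
H_j=(-1)^j(F_j-F_{j-1})\quad(2\le j\le m),\qquad f=[F_0]_++\sum_{j=2}^m(-1)^j[H_j]_+ .
\]

In laps $m-3,\dots,m$ all offsets have their default values. The gains of every track at $t_{m-2},t_{m-1},t_m$ are thus $1,1,2$, because the last lap has half the length of the others. So the last four slopes of each $F_j$ have the form $-a,a,-a,2a$, and Lemma~\ref{lem:first} applies to $F_j$. Hence $f$ is computed by a network with two hidden layers of width $m$.

To see that $f$ fits $D$, fix a lap $i$ and regard all functions as functions of the offset $p\in[\eps,1/2]$. Both the signs of the slopes and the directions of the laps alternate with $i$. Hence, for $j\ge2$, the function $F_j$ increases if $j$ is even and decreases if $j$ is odd. Therefore every $H_j$ increases.

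For $j\ge2$, let $I_j$ be the interval of offsets on which $0\le F_j\le1$. Its right endpoint is $p_{i,j}$. For $j\ge3$, the slope of $F_j$ has absolute value at least $2^{-m}V_m$ by (P2), so $I_j$ is shorter than $\eta$. For large $W$, the interval $I_2$ is shorter than $1/V_2$, and $F_0<0$ for $p\ge2\eps$. By (P1), the intervals $I_2,\dots,I_m$ are disjoint and appear in this order, after the flat points.

Let $j\ge3$. On $I_j$, we have $F_{j-1}\le0$ if $j$ is even and $F_{j-1}\ge1$ if $j$ is odd, so $H_j\ge0$. On $I_{j-1}$, we have $F_j\le0$ if $j$ is even and $F_j\ge1$ if $j$ is odd, so $H_j\le0$. Moreover, $H_2=F_2$ changes sign at the left end of $I_2$. By monotonicity, $f=[F_0]_+$ before $I_2$, and so $f$ fits pin $0$ and the flat points. On $I_j$ we have $H_2,\dots,H_j\ge0$ and $H_{j+1},\dots,H_m\le0$, and the sum telescopes to $f=F_j$. Hence $f$ fits pin $j$. Finally, if $(i,j)$ is a test, then the slope of $F_j$ has absolute value $V_jG_{i,j}(s)=S_{i,j}$. The test point is then the left endpoint of $I_j$, where $f=1-h_j$.

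\subsubsection{From a Network to a Solution}

We begin with a general fact about networks that have as many pieces as possible. The \emph{line} of a piece is the affine function on $\R$ that agrees with $f$ on that piece.

\begin{lemma}\label{lem:rigid}
Let $f\colon\R\to\R$ be computed by a network with two hidden layers of width $m$. Then $f$ has at most $(m+1)^2$ pieces. If equality holds, then there are breakpoints $t_1<\dots<t_m$ such that each $J_i$ consists of $m+1$ pieces, and the following holds for each $t=t_i$.

List the pieces of $J_{i-1}$ moving away from $t$, and let $a_0,\dots,a_m$ be the values of their lines at $t$. Define $a'_0,\dots,a'_m$ in the same way for $J_i$. Then the multisets $\{a_j-a_{j-1}\}_{j=1}^m$ and $\{a'_j-a'_{j-1}\}_{j=1}^m$ are equal, $a_0=a'_0$, and $a_m=a'_m$.
\end{lemma}

\begin{proof}
Let $t_1<\dots<t_q$, with $q\le m$, be the breakpoints of the neurons in the first layer. We can write
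\begin{equation}\label{eq:form}
f=g_0+\sum_{l=1}^m c_l\,[g_l]_+,
\end{equation}
where $g_0,\dots,g_m$ are piecewise linear and bend only at the $t_i$. In each of the $q+1$ open intervals cut out by the $t_i$, each $[g_l]_+$ has at most one breakpoint. So $f$ has at most $q+(q+1)m\le(m+1)^2-1$ breakpoints.

In the case of equality, $q=m$ and every $t_i$ is a breakpoint of $f$. Moreover, in the interior of each $J_i$, the functions $g_1,\dots,g_m$ change sign at $m$ distinct points, which are the remaining breakpoints of $f$.

Now move away from $t$, in either direction. When we pass the zero of $g_l$, the current line changes by $-c_lg_l$ if $g_l(t)>0$ and by $c_lg_l$ if $g_l(t)<0$. Its value at $t$ thus changes by $-c_l|g_l(t)|$. Hence both multisets equal $\{-c_l|g_l(t)|\}_{l=1}^m$. Finally, $a_0=f(t)=a'_0$, and summing the differences gives $a_m=a'_m$.
\end{proof}

From now on, let $f$ be computed by such a network, and suppose that $f$ fits $D$.

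\paragraph{Counting the Pieces.}
Consider a step between data points $x<x'$. Between them, $f$ passes from one of the values $0,1$ to the other. So there is a point $\xi\in(x,x')$, not a breakpoint, such that $0<f(\xi)<1$, the slope $f'(\xi)$ has the sign of $f(x')-f(x)$, and $|f'(\xi)|\ge1/(x'-x)$. We call $\xi$ the \emph{witness} of the step. From left to right, the slopes at the witnesses alternate in sign. Hence the $m(m+1)$ witnesses lie on distinct pieces.

In each lap, $f$ has three zeros between the witnesses of steps $0$ and $2$. A piece with nonzero slope contains at most one zero. So there is a further piece between the pieces of these two witnesses. In total we have found $(m+1)^2$ pieces. By Lemma~\ref{lem:rigid}, there are no others, and the $m+1$ pieces found for lap $i$ make up $J_i$. We let $t_i$ be as in that lemma and put $s_i=t_i-i$.

Let \emph{piece $(i,j)$} be the piece containing the witness of step $j$ in lap $i$, and let piece $(i,1)$ be the further piece. Write $\ell_{i,j}$ for the line of piece $(i,j)$ and $\sigma_{i,j}$ for the absolute value of its slope.

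\begin{lemma}\label{lem:shape}
The following hold for $0\le i\le n$.
\begin{itemize}
\item[(a)] $\ell_{i,1}=0$.
\item[(b)] For $j\ge2$, the witness on piece $(i,j)$ has offset in $[0.39,0.5]$, and $\sigma_{i,j}\ge10$. Moreover, $\sigma_{i,2}\ge V_2$.
\item[(c)] For $2\le j<m$, pin $j$ of lap $i$ lies on piece $(i,j)$ or on piece $(i,j+1)$. If $(i,j+1)$ is a test, then this pin lies on piece $(i,j)$, and test point $j+1$ lies on piece $(i,j+1)$. Pin $m$ lies on piece $(i,m)$.
\item[(d)] If $i\ge1$, then $|s_i|<\eps$ for even $i$ and $|s_i|<1/2$ for odd $i$.
\end{itemize}
\end{lemma}

\begin{proof}
As a function of the offset, $f$ decreases on piece $(i,0)$ and increases on piece $(i,2)$. If $\ell_{i,1}$ had nonzero slope, or were a nonzero constant, then $f$ would have at most two zeros on these three pieces. This proves~(a). Part~(b) holds because step $j$ has length at most $0.1$, and step $2$ has length $1/V_2$.

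A data point between the witnesses of two adjacent pieces lies on one of these two pieces. Suppose that there are two such data points and that they have the same label. They cannot lie on a common piece, since both slopes are nonzero. So one lies on each piece, and the breakpoint is strictly between them. We apply this to pin $j$ and test point $j+1$, to the two pins of track $m$ next to an odd knot, and to the two pins of track $0$ next to an even knot. This gives (c) and~(d).
\end{proof}

In lap $0$, all tracks $j\ge3$ have a test. By (c), piece $(0,j)$ contains both pin $j$ and test point $j$. Hence
\begin{equation}\label{eq:start}
\sigma_{0,j}=V_j\qquad(3\le j\le m).
\end{equation}

\paragraph{Locating the Knots.}
By Lemma~\ref{lem:rigid}, we have $\ell_{i-1,m}(t_i)=\ell_{i,m}(t_i)$. Lemma~\ref{lem:shape}(c),(d) and Observation~\ref{obs:gain} then give
\[
\sigma_{i,m}=\rho(s_i)\,\sigma_{i-1,m}\quad(1\le i\le n),\qquad\text{where }\rho(x)=\frac{1+2x}{1-2x}.
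\]
For $i\equiv0,1\pmod4$, piece $(i,m)$ contains a pin and a test point, so $\sigma_{i,m}=S_{i,m}=V_m$. Therefore $s_{4b-3}=0$ and $\rho(s_{4b-2})\rho(s_{4b-1})\rho(s_{4b})=1$ for all $b\le B$. On $(-1/2,1/2)$ the function $\rho$ is increasing and satisfies $\rho(-x)=1/\rho(x)$, and we have $\rho(\eps)^2<\rho(2\eps)$. Since $|s_{4b-2}|,|s_{4b}|<\eps$, it follows that $|s_{4b-1}|<2\eps$. We conclude that $s=(s_1,\dots,s_n)$ lies in $[-2\eps,2\eps]^n$, so (P2) is available.

\paragraph{Following the Tracks.}
So far, nothing prevents the neurons of the second layer from switching in unrelated orders in different laps. The next lemma rules this out.

\begin{lemma}\label{lem:follow}
For $0\le i\le n$ and $3\le j\le m$, pin $j$ of lap $i$ lies on piece $(i,j)$, and $\sigma_{i,j}=V_j\,G_{i,j}(s)$.
\end{lemma}

\begin{proof}
We use induction on $i$. The case $i=0$ is Lemma~\ref{lem:shape}(c) together with~\eqref{eq:start}. Let $i\ge1$, and put
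\[
v_j=\ell_{i-1,j}(t_i),\qquad v'_j=\ell_{i,j}(t_i),\qquad \Delta_j=v_j-v_{j-1},\qquad \Delta'_j=v'_j-v'_{j-1}.
\]
Moving away from $t_i$, the index $j$ either increases on both sides or decreases on both sides. By Lemma~\ref{lem:rigid}, we get $v_0=v'_0$, and the $\Delta'_j$ are a permutation of the $\Delta_j$. Since $v_1=v'_1=0$, we have $\Delta_1=\Delta'_1$. Thus
\begin{equation}\label{eq:multi}
\{\Delta_2,\dots,\Delta_m\}=\{\Delta'_2,\dots,\Delta'_m\}\quad\text{as multisets.}
\end{equation}

\emph{Signs and sizes.} Let $j\ge2$, and let $\xi$ be the witness on piece $(i-1,j)$. Then $v_j=f(\xi)+f'(\xi)(t_i-\xi)$. Here $0<f(\xi)<1$, $|f'(\xi)|\ge10$, and $1/3\le|t_i-\xi|\le2/3$, so the second term dominates. The same applies to $v'_j$. Hence $v_j$ and $v'_j$ both have the sign $(-1)^{i+j+1}$, and
\begin{equation}\label{eq:size}
\sigma_{i-1,j}/5\le|v_j|\le\sigma_{i-1,j},\qquad \sigma_{i,j}/5\le|v'_j|\le\sigma_{i,j}.
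\end{equation}
As the signs alternate, $|\Delta_j|=|v_{j-1}|+|v_j|$ and $|\Delta'_j|=|v'_{j-1}|+|v'_j|$ for $j\ge2$.

By the induction hypothesis and (P2), we have $2^{-m}V_j/5\le|v_j|\le2^mV_j$ for $j\ge3$. By Lemma~\ref{lem:shape}(b), both $|v_2|$ and $|v'_2|$ are at least $V_2/5$. So~\eqref{eq:scales} gives $|v_j|\ge4|v_{j+1}|$ for $2\le j<m$, and also $|v'_2|\ge4|v_3|$. In particular,
\begin{equation}\label{eq:later}
|\Delta_l|\le2|v_j|\qquad\text{whenever }2\le j<l\le m.
\end{equation}

\emph{The permutation is the identity.} We show that $\Delta'_j=\Delta_j$ for $j=2,\dots,m$, in this order. We have $|\Delta'_2|=|v'_2|>2|v_3|$, so $\Delta'_2$ is none of $\Delta_4,\dots,\Delta_m$ by~\eqref{eq:later}. It is not $\Delta_3$ either, because their signs differ. By~\eqref{eq:multi}, it equals $\Delta_2$.

Now let $j\ge3$, and suppose that the claim holds for all smaller indices. Then $v'_{j-1}=v_{j-1}$, and $\Delta'_j$ is one of $\Delta_j,\dots,\Delta_m$. Since $|\Delta'_j|>|v_{j-1}|>2|v_j|$, inequality~\eqref{eq:later} leaves only $\Delta'_j=\Delta_j$. We conclude that $v'_j=v_j$ for all $j$.

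\emph{Each pin is on its own piece.} For $j\ge3$, we now get $\sigma_{i,j}\ge|v_j|>1/\eta$ from~\eqref{eq:size} and~\eqref{eq:scales}. Consecutive pins have labels that differ by $1$ and are at least $\eta$ apart. So piece $(i,j)$ cannot contain both pin $j-1$ and pin $j$. Pin $m$ lies on piece $(i,m)$. By Lemma~\ref{lem:shape}(c) and downward induction, pin $j$ lies on piece $(i,j)$ for every $j\ge3$. Finally, as $v_j=v'_j$, Observation~\ref{obs:gain} yields $\sigma_{i,j}=r_{i,j}\,\sigma_{i-1,j}$.
\end{proof}

Let $(i,j)$ be a test. Piece $(i,j)$ contains test point $j$ by Lemma~\ref{lem:shape}(c) and pin $j$ by Lemma~\ref{lem:follow}. Hence
\[
V_j\,G_{i,j}(s)=\sigma_{i,j}=S_{i,j}=V_j\,C_{i,j}\,G_{i,j}(0).
\]
So $s$ passes all tests, and $\Phi$ has a solution by Lemma~\ref{lem:tracks}. This shows that $\Train(1,1,2)$ is \ER-hard with labels in $\{0,1\}$.

\subsection{Adding Layers, Inputs, and Outputs}

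An invertible affine change of the input can be absorbed by the first layer. We may thus assume that all inputs in $D$ lie in $(0,1)$. We place a copy of $D$ in every lap:
\[
D^+=\{(\pi_i(x);y) : (x;y)\in D,\ 0\le i\le m\}.
\]

\begin{lemma}
Let $L\ge2$. Some network with $L$ hidden layers of width $m$ fits $D$ if and only if some network with $L+1$ hidden layers of width $m$ fits $D^+$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the piecewise linear function with breakpoints $1,\dots,m$ that satisfies $\varphi(\pi_i(p))=p$ for all $i$ and $p$. Its last four slopes are $-1,1,-1,2$. By Lemma~\ref{lem:first}, it is computed with one hidden layer of width $m$. If $f$ fits $D$, then $f\circ\varphi$ fits $D^+$.

Conversely, let $f$ be computed with $L+1$ hidden layers and fit $D^+$. The first layer has at most $m$ breakpoints, so it is affine on one of the $m+1$ laps, say lap $i$. On $(0,1)$, the function $f\circ\pi_i$ therefore agrees with a network with $L$ hidden layers, and this network fits $D$.
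\end{proof}

Applying the lemma $L-2$ times multiplies the number of data points by $(m+1)^{L-2}$, which is polynomial for fixed $L$. Clearing denominators makes all inputs integers. For larger $d$ and $k$, we pad inputs and labels with zeros. This completes the proof of Theorem~\ref{thm:main}.

\paragraph{Variants.}
The networks that we constructed have output bias $0$, so the theorem also holds without output biases. It also holds if arbitrary edges that skip layers are added. Indeed, such edges can be given weight $0$, the representation~\eqref{eq:form} already allows for them, and they do not affect the last lemma. If the output neuron is a ReLU with a bias, the theorem holds with the labels $1$ and $2$ in place of $0$ and $1$.

\section{Hardness for One Hidden Layer}\label{sec:shallow}

We turn to Theorem~\ref{thm:shallow}. With one hidden layer, there are no tracks to carry information along the line. We use a global constraint instead: the slope of $f$ near $-\infty$ is the sum of the slopes of the neurons that are active there. This provides one linear equation for each output.

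For $0<\theta\le1$, let
\[
\Gamma_\theta=\Big\{\Big(\frac3{3+s},\frac3{3-s}\Big):|s|\le\theta\Big\}.
\]
If $(\sigma,\tau)\in\Gamma_\theta$ and $x=2\sigma-1$, then $2\tau-1=1/x$. The number $x$ ranges over $[\frac{3-\theta}{3+\theta},\frac{3+\theta}{3-\theta}]$.

\begin{lemma}\label{lem:ramps}
Let $\theta\in(0,1]$ be rational, let $c\in\Q^k$, and for each $g=1,\dots,N$ let $A_g,B_g\in\Q^k$ be two linearly independent vectors. Consider the system
\begin{equation}\label{eq:signed}
\sum_{g=1}^N\big(e_g\,\sigma_gA_g+e'_g\,\tau_gB_g\big)=c,\qquad(\sigma_g,\tau_g)\in\Gamma_\theta,\quad e_g,e'_g\in\{-1,0,1\}.
\end{equation}
One can compute in polynomial time an instance of $\Train(1,k,1)$ of width $3N$ such that the following hold. If~\eqref{eq:signed} has a solution with all $e_g=e'_g=1$, then the instance is a yes-instance. If it is a yes-instance, then~\eqref{eq:signed} has a solution.
\end{lemma}

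\begin{proof}
For $|s|<3$, we define two ramps that share the breakpoint $s$. The function $P_s$ equals $-3$ up to $-6-s$, equals $3$ from $s$ on, and is affine in between, with slope $\sigma=3/(3+s)$. The function $Q_s$ equals $3$ up to $s$, equals $-3$ from $6-s$ on, and is affine in between, with slope $-\tau=-3/(3-s)$. They take the following values if and only if $|s|\le\theta$.
\[
\begin{array}{c|cccccccc}
x&-9&-8&-6-\theta&-3&3&6+\theta&8&9\\\hline
P_s(x)&-3&-3&-3&0&3&3&3&3\\
Q_s(x)&3&3&3&3&0&-3&-3&-3
\end{array}
\]
For $\mathbf s\in[-\theta,\theta]^N$, let
\[
F_{\mathbf s}(x)=xc+\sum_{g=1}^N\big(P_{s_g}(x-20g)\,A_g+Q_{s_g}(x-20g)\,B_g\big).
\]
The data points are $(20g+x;F_{\mathbf 0}(20g+x))$, for all $g$ and the eight values of $x$ in the table. Every $F_{\mathbf s}$ fits them.

We claim that a piecewise linear $f\colon\R\to\R^k$ that fits the data and has at most $3N$ breakpoints is one of the $F_{\mathbf s}$. Fix $g$ and move the origin to $20g$. On $[-9,9]$, the terms of $F_{\mathbf s}$ other than the two with index $g$ add up to an affine function that does not depend on $\mathbf s$. Subtract it from $f$, and apply two linear functionals dual to $A_g,B_g$. We obtain real functions $P$ and $Q$ that take the values in the table, and whose breakpoints are breakpoints of $f$.

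The chords of $P$ between $-8,-6-\theta,-3,3$ have slopes $0$, $3/(3+\theta)$, and $1/2$. So $P$ has a convex breakpoint in $(-8,-3)$ and a concave one in $(-8,3)$. Symmetrically, $Q$ has a convex breakpoint in $(3,8)$ and a concave one in $(-3,8)$. Hence $f$ has at least three breakpoints in $(-8,8)$, and at least four if it has none in $(-3,3)$. As this holds for every $g$, there is exactly one breakpoint in each of $(-8,-3)$, $(-3,3)$, and $(3,8)$, and these $3N$ points are all the breakpoints of $f$.

A function with three such breakpoints is determined on $[-9,9]$ by these breakpoints and its values at $\pm9,\pm8,\pm3$. Call the middle breakpoint $s_g$. Then $P$ equals $-3$ up to the first breakpoint and $3$ from $s_g$ on. Since $P(-3)=0$, we get $P=P_{s_g}$ on $[-9,9]$. Likewise $Q=Q_{s_g}$, and the values at $\pm(6+\theta)$ give $|s_g|\le\theta$. So $f$ has the same breakpoints as $F_{\mathbf s}$ and agrees with it at the data points. The claim follows.

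It remains to decide when $F_{\mathbf s}$ is computed with $3N$ hidden neurons. It has $3N$ breakpoints, so each breakpoint $t$ must belong to exactly one neuron. If the slope changes by $\kappa\in\R^k$ at $t$, this neuron contributes either $[x-t]_+\kappa$ or $[t-x]_+\kappa$. Write $o=0$ in the first case and $o=1$ in the second. For any such choices, the sum of the contributions differs from $F_{\mathbf s}$ by an affine function. The difference can be absorbed by the output biases if and only if the slopes near $-\infty$ agree, that is, $c=-\sum o\kappa$. The three changes of slope in gadget $g$ are $\sigma_gA_g$, $-\sigma_gA_g-\tau_gB_g$, and $\tau_gB_g$. If the corresponding choices are $o_1,o_2,o_3$, the condition becomes~\eqref{eq:signed} with $e_g=o_2-o_1$ and $e'_g=o_2-o_3$. The choice $(o_1,o_2,o_3)=(0,1,0)$ gives $e_g=e'_g=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shallow}(a)]
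We reduce from \etrinv, using $\theta=1$. Then $\sigma$ and $\tau$ range over $[3/4,3/2]$, and $2\sigma-1$ ranges over $[1/2,2]$. For each variable $x$, take a pair $(\sigma_x,\tau_x)\in\Gamma_1$, with the meaning $x=2\sigma_x-1$. The constraints $x=1$, $x+y=z$, and $x\cdot y=1$ become the linear equations
\[
\sigma_x=1,\qquad \sigma_x+\sigma_y-\sigma_z=\tfrac12,\qquad \tau_x-\sigma_y=0.
\]
For each $x$, we add two auxiliary pairs, indexed by $x'$ and $x''$, and the equations
\begin{equation}\label{eq:force}
\sigma_x+\sigma_{x'}=\tfrac94,\qquad \tau_x+\sigma_{x''}=\tfrac94 .
\end{equation}
Finally, each pair $(\sigma,\tau)$ introduced so far gets a twin $(\hat\sigma,\hat\tau)$, with the equations $\sigma-\hat\sigma=0$ and $\tau-\hat\tau=0$. None of these additions affects solvability. The twins ensure that the two coefficient columns of each pair are linearly independent, so Lemma~\ref{lem:ramps} applies, with one output per equation.

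A solution of the \etrinv instance gives a solution of~\eqref{eq:signed} with all signs equal to $1$. Conversely, consider any solution of~\eqref{eq:signed}. Each term in~\eqref{eq:force} is at most $3/2<9/4$, so the signs attached to $\sigma_x$ and $\tau_x$ must be $1$. The numbers $2\sigma_x-1$ then solve the \etrinv instance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shallow}(b)]
It suffices to treat $k=2$. Given $q_1,\dots,q_N$ and $T$, let $S=\sum_g\sqrt{q_g}$ and $\theta=1/(10\sum_gq_g)$, so that $\theta S\le1/10$. By computing polynomially many bits of $S$, we either decide whether $S\le T$ or establish that $|T-S|\le\theta^2S/100$. Assume the latter.

Compute rationals $\alpha_g$ with $\sqrt{q_g}\le\alpha_g\le(1+\theta/5)\sqrt{q_g}$, and let $\beta_g=q_g/\alpha_g$. Now list every index $g$ twice; all sums below have $2N$ terms. We apply Lemma~\ref{lem:ramps} with
\[
A_g=(\alpha_g,0),\qquad B_g=(0,\beta_g),\qquad c=\Big(T+\tfrac12\sum\alpha_g,\ T+\tfrac12\sum\beta_g\Big).
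\]
With all signs equal to $1$ and $x_g=2\sigma_g-1$, the system~\eqref{eq:signed} reads
\begin{equation}\label{eq:sqrt}
\sum\alpha_gx_g=\sum\beta_g/x_g=2T .
\end{equation}

Suppose that $S\le T$. Choose $u\ge1$ with $u+1/u=2T/S\le2+\theta^2/50$. Then $u\le2$ and $(u-1)^2=u(u+1/u-2)\le\theta^2/25$. Give the two copies of $g$ the values $x_g=u^{\pm1}\sqrt{q_g}/\alpha_g$. These values satisfy~\eqref{eq:sqrt}. They are in the allowed range because $(1+\theta/5)^2\le(3+\theta)/(3-\theta)$.

Conversely, suppose that~\eqref{eq:signed} has a solution. Fix one of the two coordinates, and let $M$ be the sum of its coefficients, that is, $\sum\alpha_g$ or $\sum\beta_g$. We have $|M-2S|\le2\theta S/5$. So the right-hand side is $T+M/2\ge M-\theta S\ge M-1/10$. Every coefficient exceeds $1/2$, and $\sigma_g,\tau_g\le1+\theta$. If some sign in this coordinate were not $1$, the left-hand side would be at most
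\[
(1+\theta)(M-\tfrac12)\le M-\tfrac12+3\theta S\le M-\tfrac15 ,
\]
which is impossible. Hence~\eqref{eq:sqrt} holds, and
$4T=\sum(\alpha_gx_g+\beta_g/x_g)\ge2\sum\sqrt{\alpha_g\beta_g}=4S$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have determined the complexity of exact training for fully connected ReLU networks with any fixed number $L\ge2$ of hidden layers and any fixed numbers of inputs and outputs. The algebraic difficulty of the problem is already present for scalar inputs with two labels.

For one hidden layer, the following case remains.

\begin{question}
Is $\Train(1,k,1)$ \ER-complete for some fixed $k$?
\end{question}

By Theorem~\ref{thm:shallow}(b), placing this problem in \NP for any $k\ge2$ would do the same for \sqrtsum. It would also be interesting to know whether Theorem~\ref{thm:main} holds for integers of polynomial magnitude, and whether training is \ER-hard when the width is fixed and the depth is part of the instance.

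\begin{thebibliography}{99}\small

\bibitem{AAM} M.~Abrahamsen, A.~Adamaszek, and T.~Miltzow. The art gallery problem is $\exists\mathbb R$-complete. \emph{Journal of the ACM}, 69(1), 2022.

\bibitem{AKM} M.~Abrahamsen, L.~Kleist, and T.~Miltzow. Training neural networks is $\exists\mathbb R$-complete. In \emph{NeurIPS}, 2021. arXiv:2102.09798.

\bibitem{AM} M.~Abrahamsen and T.~Miltzow. Dynamic toolbox for ETRINV. arXiv:1912.08674, 2019.

\bibitem{ABMM} R.~Arora, A.~Basu, P.~Mianjy, and A.~Mukherjee. Understanding deep neural networks with rectified linear units. In \emph{ICLR}, 2018.

\bibitem{BHJMW} D.~Bertschinger, C.~Hertrich, P.~Jungeblut, T.~Miltzow, and S.~Weber. Training fully connected neural networks is $\exists\mathbb R$-complete. In \emph{NeurIPS}, 2023. arXiv:2204.01368.

\bibitem{BR} A.~Blum and R.~Rivest. Training a 3-node neural network is NP-complete. \emph{Neural Networks}, 5(1):117--127, 1992.

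\bibitem{Canny} J.~Canny. Some algebraic and geometric computations in PSPACE. In \emph{STOC}, 1988.

\bibitem{Chen} K.~K. Chen. The upper bound on knots in neural networks. arXiv:1611.09448, 2016.

\bibitem{DM} I.~Doron-Arad and E.~Mossel. Why ReLU? A bit-model dichotomy for deep network training. arXiv:2602.19017, 2026.

\bibitem{FH} V.~Froese and C.~Hertrich. Training neural networks is NP-hard in fixed dimension. In \emph{NeurIPS}, 2023. arXiv:2303.17045.

\bibitem{GGJ} M.~R. Garey, R.~L. Graham, and D.~S. Johnson. Some NP-complete geometric problems. In \emph{STOC}, 1976.

\bibitem{Lee} S.~Lee. NP-hardness of minimizing neurons in two-hidden-layer ReLU neural networks. arXiv:2610.11313, 2026.

\bibitem{Mei} A.~Meiburg. $\exists\mathbb R\subseteq\mathsf{CH}$. arXiv:2610.10514, 2026.

\bibitem{MPCB} G.~Mont\'ufar, R.~Pascanu, K.~Cho, and Y.~Bengio. On the number of linear regions of deep neural networks. In \emph{NIPS}, 2014.

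\bibitem{Myr} D.~Myrisiotis. The complexity of exactly training constant-size ReLU networks. arXiv:2612.42320.

\bibitem{STR} T.~Serra, C.~Tjandraatmadja, and S.~Ramalingam. Bounding and counting linear regions of deep neural networks. In \emph{ICML}, 2018.

\bibitem{Tel} M.~Telgarsky. Benefits of depth in neural networks. In \emph{COLT}, 2016.

\end{thebibliography}

\end{document}
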